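\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cMov}{\overline{\mathrm{Mov}}}
\newcommand{\cEff}{\overline{\mathrm{Eff}}}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\Bir}{Bir}
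\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}

\newcommand{\slice}[3]{%
\begin{tikzpicture}[xscale=2.6]
\draw (0,0)--(#1,0);
\foreach \w [count=\k from 0] in {#2}
  {\draw[thick] (\k,-0.12)--(\k,0.12) node[above]{$\w$};}
\foreach \m [count=\k from 0] in {#3}
  {\node[below] at (\k+0.5,0) {$\m$};}
\end{tikzpicture}}

\begin{document}

\title[Movable cones of CY3 in ruled Fano manifolds]{A short proof of the movable cone theorem for Calabi--Yau threefolds in ruled Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Lai and Wang determined the movable cone and all minimal models of a general complete intersection Calabi--Yau threefold in a non-split ruled Fano manifold over a fourfold of Picard number one. We give a short proof of their theorem, including the chamber structure. A single incidence argument shows that both contractions of each such threefold are small, and a determinant identity replaces the numerical computation of the determinantal flops.
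\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The cone conjecture of Morrison and Kawamata arose in mirror symmetry, from the problem of compactifying the K\"ahler moduli of a Calabi--Yau threefold. Its birational form concerns the way in which the nef cones of the various minimal models fit together.

Here a smooth Calabi--Yau threefold $X$ is projective and satisfies $K_X\sim 0$ and $H^1(\cO_X)=0$. Its \emph{movable cone} $\cMov(X)$ is the closed convex cone spanned by the classes of linear systems without fixed components.

\begin{conjecture}[\cite{Mor96,Kaw97}]\label{conj}
The action of $\Bir(X)$ on $\cMov(X)\cap\Eff(X)$ has a rational polyhedral fundamental domain.
\end{conjecture}

If $\cF$ is an ample bundle of rank $n+1\geqslant 2$ on a projective manifold $M$ and $c_1(\cF)=c_1(T_M)$, then $\bP(\cF)$ is called a \emph{normalized $\bP^n$-ruled Fano manifold}. When $\dim M=4$, it contains complete intersection Calabi--Yau threefolds. Lai and Wang \cite{LW22} studied these for split $\cF$. Our purpose is to give a simpler proof of the following theorem of Ito, Lai and Wang on the non-split case.

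\begin{theorem}[{\cite[Theorem 1.2]{ILW24}}]\label{main}
Let $M$ be a smooth projective fourfold with $\rho(M)=1$, and let $P=\bP(\cF)$ be a normalized $\bP^n$-ruled Fano manifold over $M$, where $\cF$ is neither a sum of line bundles nor $T_{\bP^4}$. Let $X\subseteq P$ be the intersection of $n+1$ general members of $|\cO_P(1)|$. Then $X$ is a smooth Calabi--Yau threefold with $\rho(X)=2$, and $\cMov(X)$ is rational polyhedral. The minimal models of $X$ are finite in number, and they are the threefolds constructed in Theorems \ref{mainV4}, \ref{mainV5} and \ref{mainG24}.
\end{theorem}

As in \cite{ILW24}, we start from the classification of the pairs $(M,\cF)$. It leaves three bases: the del Pezzo fourfolds $V_4$ and $V_5$, and $\Gr(2,4)$. In each case $P$ has a second projection, onto $\bP^3$ or $\bP^4$. One has to show that both projections induce small contractions of $X$, construct the flops, and locate their nef cones. We simplify each of these steps.

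\begin{enumerate}[(i)]
\item \emph{Smallness.} In \cite{ILW24} the first projection is handled by the theory of nodal determinantal hypersurfaces \cite{Wan20,LW22}, and the second by a separate study of degeneracy loci in each case. We count conditions at a point of $P$ instead of a point of the base. Then the only thing we need to know about special fibers is their dimension, and one argument covers all six contractions (Proposition \ref{small}).

\item \emph{Flops.} We build each model from an open subset of $X$ by adding finitely many curves. For $\Gr(2,4)$ it suffices to take a closure in $\bP^4\times\bP^2$ and to observe that a Pfaffian vanishes on it. This removes the non-locally free sheaf and the auxiliary determinantal threefold over a blow-up of $\bP^4$ used in \cite{ILW24}. For $V_5$ we read off the last wall from the base curve of a pencil. This removes the construction of a divisor disjoint from that curve and the appeal to \cite{Ito14}.

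\item \emph{Divisor classes.} In \cite{ILW24} the action of a determinantal flop on divisors is found by computing tables of intersection numbers on both sides and solving quadratic equations. We take the determinant of a four-term exact sequence (Lemma \ref{transpose}). In all five cases where $P$ projects onto a fourfold $B$, the corresponding edge of $\cMov(X)$ turns out to be $-K_B-c_1(\cO_P(1))$. The only triple intersection number that we need on $X$ is one for $V_4$.
\end{enumerate}

The models themselves are those of \cite{ILW24}, and we owe several ingredients to that paper: the second projection, the involution for $V_4$ together with the formula for its action, the $4\times4$ matrix and the extra flopping curve for $V_5$, and the Pfaffian conic for $\Gr(2,4)$. We prove all that we use about them. Flopping by transposing a matrix is classical. For complete intersections in products of projective spaces, this construction and the formula for divisor classes appear in \cite{BCLR21}. Lemma \ref{chambers} is a standard argument, cf.\ \cite{Kaw97,HK00}.

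Conjecture \ref{conj} is known for other families, see for instance \cite{BN12,WanL20,Yan21}, and Lazi\'c and Peternell \cite{LP13} proved it when $\rho(X)=2$ and $\Bir(X)$ is infinite. It also holds for the threefolds of Theorem \ref{main}. Indeed, both edges of $\cMov(X)$ will be spanned by effective divisors, and $\Bir(X)$ permutes their primitive generators, so the cone or one half of it is a fundamental domain.

Section \ref{sec:pre} contains the arguments common to the three cases, and \S\ref{sec:V4}--\S\ref{sec:G24} treat them in turn. Lemmas \ref{V5extra} and \ref{G24extra}, which count nodes and identify general fibers, are not needed to find the cones or the models. With them we also recover the remaining assertions of \cite[Theorems 3.1, 4.1 and 5.1]{ILW24}.

\begin{notation}
The ground field is $\bC$. For a vector bundle $\cG$, the space $\bP(\cG)$ parametrizes its rank one quotients and $\xi_\cG$ is the tautological class. We often omit pullbacks. The cone spanned by two classes is written $\cone{D,D'}$, and $\cS$ is the universal subbundle on a Grassmannian of two-dimensional subspaces.
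\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Non-split Fano bundles}\label{sec:bundles}

The classification below is due to Peternell, Szurek, Wi\'sniewski, Occhetta, Novelli and Kanemitsu; see \cite{PSW92,NO07,Kan19} and the references there.

\begin{theorem}\label{class}
A pair $(M,\cF)$ as in Theorem \ref{main} is one of
\[
(V_4,\ \delta^*\cS^\vee(1)),\qquad (V_5,\ \cS^\vee(1)|_{V_5}),\qquad (\Gr(2,4),\ \cS^\vee(1)\oplus\cO(1)).
\]
Here $\delta\colon V_4\to\Gr(2,4)$ is a double cover branched along a smooth quadric section, and $V_5\subseteq\Gr(2,5)$ is cut out by two general Pl\"ucker hyperplanes.
\end{theorem}

Thus $n=1,1,2$ and $-K_M=\cO(r)$ with $r=3,3,4$ respectively, where $\cO(1)$ is the very ample generator of $\Pic M$. Note that $\cS^\vee(1)\cong\cS(2)$.

In each case $\cF=\cR^\vee(1)$ for a subbundle $\cR\subseteq W\otimes\cO_M$. Namely, $\cR=\delta^*\cS$ with $W=\bC^4$, or $\cR=\cS|_{V_5}$ with $W=\bC^5$, or $\cR=\cS\oplus\cO$ with $W=V\oplus\bC e$ and $M=\Gr(2,V)$. Therefore
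\[
P=\{(m,[x])\in M\times\bP(W^\vee)\mid x\in\cR_m\}.
\]
Let $p$ and $q$ be the two projections, and let $H$ and $A$ be the pullbacks of the hyperplane classes of $M$ and $\bP(W^\vee)$. Then $L:=\xi_\cF=H+A$ is very ample and $-K_P=(n+1)L$. We regard $P$ as embedded by $|L|$. The fibers of $p$ are linear spaces of dimension $n$.

\begin{lemma}\label{fibers}
The scheme-theoretic fibers of $q$ are as follows.
\begin{enumerate}[(i)]
\item For $V_4$ they are quadric surfaces, and the general one is smooth.
\item For $V_5$ they are lines, except over a curve, where they are planes.
\item For $\Gr(2,4)$ they are planes, except over the point $o=[e]$. The fiber over $o$ is $\Gr(2,V)$, of codimension two in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber over $[x]$ is $\{m\mid x\in\cR_m\}\subseteq M$, embedded by $H$. The two-dimensional subspaces of $\bC^4$ containing a given nonzero vector form a plane in $\Gr(2,4)$. This gives (iii) and, with generic smoothness, (i).

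The fourfold $V_5$ parametrizes the subspaces isotropic for a general pencil of skew forms $\alpha_u=u_0\alpha_0+u_1\alpha_1$ on $W$. Forms of rank two have codimension three, so $\alpha_u$ has rank four for every $u\neq0$. Its kernel is spanned by $\alpha_u\wedge\alpha_u\in\wedge^4W^\vee\cong W$. We obtain a morphism
\begin{equation}\label{kappa}
\kappa\colon\bP^1\to\bP^4,\quad [u]\mapsto\ker\alpha_u,\qquad \kappa^*\cO(1)=\cO(2).
\end{equation}
The fiber over $[x]$ is the subspace of the projective $3$-space of lines in $W/\bC x$ defined by $\alpha_0(x,-)=\alpha_1(x,-)=0$. These linear forms are independent unless $[x]\in\kappa(\bP^1)$. They are never both zero, because $\kappa$ is not constant. This proves (ii).
\end{proof}

\subsection{Calabi--Yau threefolds}

Put $S=H^0(P,L)^{\oplus(n+1)}$ and let $X_s\subseteq P$ be the zero scheme of $s=(s_0,\dots,s_n)\in S$. From now on $X=X_s$ for a general $s$. By the theorems of Bertini and Lefschetz and by adjunction, $X$ is a smooth Calabi--Yau threefold with $\Pic X=\bZ H\oplus\bZ A$.

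\begin{proposition}\label{small}
For $f\in\{p,q\}$, the set of curves contracted by $f|_X$ is finite and nonempty. In particular $H$ and $A$ are nef but not ample on $X$.
\end{proposition}

\begin{proof}
The variety $I=\{(z,s)\in P\times S\mid s(z)=0\}$ is a vector bundle over $P$, and $\dim I=\dim S+3$. Let $J\subseteq I$ be the set of pairs such that $z$ lies on a curve in $X_s$ contracted by $f$. It is closed by semicontinuity of fiber dimension. For finiteness it suffices to show that $J$ has codimension at least two, since a general fiber of $J\to S$ then has dimension at most one. Fix $z\in P$, and let $\Phi$ be the fiber of $f$ through $z$.

(a) \emph{If $\dim\Phi\leqslant n+1$, then $J_z\neq I_z$.} Indeed, $n+1$ general hyperplanes through $z$ cut $\Phi$ in a finite set.

(b) \emph{If $z$ is general, then $J_z$ has codimension at least two in $I_z$.} By Lemma \ref{fibers}, either $\Phi$ is a linear $\bP^n$, or $n=1$ and $\Phi$ is a smooth quadric in $\bP^3$. On the linear span of $\Phi$, an element of $I_z$ restricts to an arbitrary $(n+1)$-tuple of linear forms vanishing at $z$. This is a matrix of size $(n+1)\times n$ or $2\times3$, so it has maximal rank outside a subset of codimension two. Suppose that the rank is maximal. In the first case the forms cut out the point $z$, and $s\notin J_z$. In the second they cut out a line through $z$, and $s\in J_z$ only if this is one of the two rulings through $z$. That is again a condition of codimension two.

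By Lemma \ref{fibers}, (a) applies outside a subset of codimension at least two in $P$, while (b) applies outside a proper closed subset. Hence $J$ has codimension at least two.

It remains to show that $f|_X$ is not finite. This is clear for $(M,f)=(\Gr(2,4),q)$, as three hyperplanes meet the fourfold $q^{-1}(o)$ in positive dimension. In the other cases finiteness would force $\rho(X)=1$ by the Lefschetz theorem. Indeed, if all fibers of $f$ are linear, a finite $f|_X$ embeds $X$ as a hypersurface in a smooth fourfold of Picard number one. If $(M,f)=(V_4,q)$, it is a double cover of $\bP^3$. The covering involution then fixes the ample ramification divisor pointwise, so it acts trivially on $H^2(X,\bQ)$, which therefore equals $H^2(\bP^3,\bQ)$.
\end{proof}

\subsection{Birational models}\label{sec:models}

A \emph{model} of $X$ will mean a normal projective variety $X'$ together with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension one. We use this map to identify divisor classes, and bigness does not depend on the model. If two independent classes are $\bQ$-Cartier on $X'$, then $X'$ is $\bQ$-factorial. It has trivial canonical class and the same discrepancies as $X$, so it is a minimal model. Conversely, birational minimal threefolds are connected by flops, and these preserve smoothness \cite{Kol89}. Thus every minimal model of $X$ is a smooth model.

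\begin{lemma}\label{chambers}
Let $X_1,\dots,X_k$ be models of $X$, and let $D_0,\dots,D_k\in\Pic X$ be pairwise non-proportional. Assume that
\begin{enumerate}[(i)]
\item $D_{i-1}$ and $D_i$ are $\bQ$-Cartier and nef on $X_i$;
\item for $0<i<k$, the class $D_i$ fails to be ample on at least one of $X_i$, $X_{i+1}$;
\item $D_0$ and $D_k$ are not big.
\end{enumerate}
Then $\Nef(X_i)=\cone{D_{i-1},D_i}$, these cones cover $\cMov(X)=\cone{D_0,D_k}$, and the $X_i$ are all the minimal models of $X$.
\end{lemma}

\begin{proof}
Two models whose ample cones meet coincide, both being $\mathrm{Proj}$ of the same section ring. So if $D_i$ were ample on one of $X_i$, $X_{i+1}$, it would be ample on both. Hence $D_{i-1}$ and $D_i$ span the two edges of $\Nef(X_i)$. By (iii), $D_0$ and $D_k$ span the two edges of $\cEff(X)$. The nef cones lie in $\cMov(X)\subseteq\cEff(X)$ and form a chain joining these edges, so they cover both cones. Finally, the ample cone of any minimal model is open and contained in $\cMov(X)$, so it meets the ample cone of some $X_i$.
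\end{proof}

If $D_i$ defines a small contraction of one of $X_i$, $X_{i+1}$, then the other is its flop: it maps to the same variety, and its nef cone lies on the other side of $D_i$.

\subsection{Flops via dual morphisms}

Let $\phi\colon\cE^\vee\to\cG$ be a morphism between bundles of the same rank $k$ on a smooth quasi-projective fourfold $B$. Write $Z(\phi)\subseteq\bP(\cG)$ for the zero scheme of $\cE^\vee\to\cG\to\cO(\xi_\cG)$. Its fiber over $b$ is $\bP(\coker\phi(b))$. Likewise the fiber of $Z(\phi^\vee)\subseteq\bP(\cE)$ is the space of lines in $\ker\phi(b)$.

\begin{lemma}\label{transpose}
Assume that $Z(\phi)$ is a smooth irreducible threefold and that $Z(\phi)\to B$ contracts only finitely many curves. Then $Y=\{\det\phi=0\}$ and $Z(\phi^\vee)$ are normal irreducible threefolds, and $Z(\phi)\to Y\leftarrow Z(\phi^\vee)$ are isomorphisms away from finitely many curves. Under the resulting identification of class groups,
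\begin{equation}\label{det}
\xi_\cE+\xi_\cG=c_1(\cE)+c_1(\cG).
\end{equation}
\end{lemma}

\begin{proof}
By assumption, $\phi$ has corank at most one except at finitely many points, where it has corank two. Near a point of corank one, $\phi=\mathrm{diag}(1,\dots,1,g)$ in suitable frames. Hence the three schemes share a smooth irreducible open subscheme $U$, whose complement in each has dimension at most one. Now $Y$ and $Z(\phi^\vee)$ are locally defined by $1$ and $k$ equations in smooth varieties of dimensions $4$ and $k+3$, so all their components have dimension at least three. Thus $U$ is dense in both, and they are local complete intersections, normal by Serre's criterion. On $U$ there is an exact sequence of vector bundles
\[
0\to\cO(-\xi_\cE)\to\cE^\vee\xrightarrow{\ \phi\ }\cG\to\cO(\xi_\cG)\to0,
\]
and taking determinants gives \eqref{det}.
\end{proof}

To identify general fibers we use Sommese's Lefschetz theorem \cite[Theorem 7.1.1]{Laz04}: if $Z$ is the zero set of any section of an ample bundle of rank $k$ on a projective manifold $N$, then $H^i(N,\bZ)\cong H^i(Z,\bZ)$ for $i<\dim N-k$.

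The sections $s_i$ define $\sigma\colon\cO_M^{\oplus(n+1)}\to\cF$ with $Z(\sigma)=X$. Put
\[
X^-:=Z(\sigma^\vee)\subseteq M\times\bP^n.
\]
This threefold is denoted by $X_\cE$ in \cite{ILW24}.

\begin{proposition}\label{minus}
The class $H$ defines a small contraction of $X$ onto $\{\det\sigma=0\}\subseteq M$. The threefold $X^-$ is a minimal model of $X$ on which $H$ and $rH-L$ are nef. The class $rH-L$ defines the projection $X^-\to\bP^n$, which is a K3 fibration if $n=1$ and an elliptic fibration if $n=2$.
\end{proposition}

\begin{proof}
Lemma \ref{transpose} applies by Proposition \ref{small}. By \eqref{det}, the hyperplane class of $\bP^n$ is $c_1(\cF)-L=rH-L$. The fiber over $[y]\in\bP^n$ is the zero locus of the section $\sum y_is_i$ of $\cF$. By Sommese's theorem it is nonempty and connected, and it has $b_1=0$ if $n=1$. A general fiber is smooth with trivial canonical class, and the last assertion follows.
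\end{proof}

\section{The del Pezzo fourfold of degree 4}\label{sec:V4}

\begin{theorem}\label{mainV4}
Let $M=V_4$. Then:
\begin{enumerate}[(i)]
\item $q\colon X\to\bP^3$ has degree two, and its Stein factorization is a small contraction defined by $L-H$;
\item the flop of this contraction is the covering involution $\iota\colon X\dashrightarrow X$;
\item $\Nef(X)=\cone{L-H,H}$ and $\Nef(X^-)=\cone{H,3H-L}$.
\end{enumerate}
These two cones and their images under $\iota^*$ cover $\cMov(X)=\cone{15L-17H,\,3H-L}$, as in Figure \ref{figV4}. The only minimal models of $X$ are $X$ and $X^-$.
\end{theorem}

\begin{figure}[htbp]
\centering
\slice{4}{15L-17H,8L-9H,L-H,H,3H-L}{X^-,X,X,X^-}
\caption{The chambers for $M=V_4$.}\label{figV4}
\end{figure}

\begin{proof}
Part (i) follows from Lemma \ref{fibers} and Proposition \ref{small}. Thus $X$ agrees in codimension one with a normal finite double cover of $\bP^3$. So $\iota$ is an isomorphism in codimension one, $\iota^*A=A$, and
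\[
H+\iota^*H=(q|_X)^*(q|_X)_*H=(A^2\cdot H)_X\,A.
\]
On $P$ we have $A^4=0$, and $A^3H^2=2$ is the degree of a fiber of $q$. Also $A^2H^3=(c_1(\cR^\vee)\cdot H^3)_M=(H^4)_M=4$. Hence $(A^2\cdot H)_X=A^2H(A+H)^2=8$, and
\[
\iota^*H=8L-9H,\qquad \iota^*(3H-L)=\iota^*(2H-A)=15L-17H.
\]
Composing the identifications of $X$ and $X^-$ with $\iota$ gives the two models on the left of Figure \ref{figV4}. By Propositions \ref{small} and \ref{minus}, Lemma \ref{chambers} applies to the four models and five classes in the figure.
\end{proof}

\begin{remark}
Smoothness of $X$ alone does not imply (i). If $s_0,s_1$ are pulled back from general sections on the flag variety $\Fl(1,2;4)$, then $X_s$ is a smooth double cover of a threefold of Picard number two that maps birationally onto $\bP^3$. In this case $q|_{X_s}$ contracts a divisor.
\end{remark}

\section{The del Pezzo fourfold of degree 5}\label{sec:V5}

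\begin{theorem}\label{mainV5}
Let $M=V_5$. Then:
\begin{enumerate}[(i)]
\item $L-H$ defines a small contraction of $X$ onto a quintic $Y\subseteq\bP^4$ with $54$ nodes;
\item on its flop $X^+$, the class $9L-11H$ defines a contraction $\psi\colon X^+\to Y^+$ of a single smooth rational curve $\Sigma$ to a node;
\item on the flop $X^{++}$ of $\psi$, the class $4L-5H$ defines a K3 fibration over $\bP^1$.
\end{enumerate}
The minimal models of $X$ are $X^{++}$, $X^+$, $X$ and $X^-$. Their nef cones are those of Figure \ref{figV5}, and they cover $\cMov(X)=\cone{4L-5H,\,3H-L}$.
\end{theorem}

\begin{figure}[htbp]
\centering
\slice{4}{4L-5H,9L-11H,L-H,H,3H-L}{X^{++},X^+,X,X^-}
\caption{The chambers for $M=V_5$.}\label{figV5}
\end{figure}

\subsection{Construction of the flop \texorpdfstring{$X^+$}{X+}}\label{sec:V5plus}

The flag variety $\Fl=\Fl(1,2;W)$ is the bundle $\bP(\Omega_{\bP^4}(2))$ with tautological class $H$. Equivalently, $\Fl=\bP(\cG)$ with $\cG=\Omega_{\bP^4}(3)$ and $\xi_\cG=L$. In it, $P$ is the complete intersection of the two sections $\alpha_0,\alpha_1$ of $H$, which correspond to the sections $x\mapsto\alpha_i(x,-)$ of $\Omega_{\bP^4}(2)$. Pushing forward to $\bP^4$ gives $H^1(\Fl,A)=H^2(\Fl,A-H)=0$. By the Koszul complex, $H^0(\Fl,L)\to H^0(P,L)$ is therefore onto, and we may regard $s_0,s_1$ as general sections of $\cG$. Then $X=Z(\phi)$ for
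\[
\phi=(\alpha_0,\alpha_1,s_0,s_1)\colon\ \cE^\vee=\cO(1)^{\oplus2}\oplus\cO^{\oplus2}\longrightarrow\cG.
\]
Here $c_1(\cE)+c_1(\cG)=(-2+7)A=5A$. By Proposition \ref{small} and Lemma \ref{transpose}, $X\to Y=q(X)$ is a small contraction onto a quintic, and $X^+:=Z(\phi^\vee)\subseteq\bP(\cE)$ is a model. It carries the nef Cartier class $A$ and the Cartier class
\[
F:=\xi_\cE=5A-L=4L-5H.
\]
In particular $X^+$ is smooth, by \S\ref{sec:models}.

\subsection{Construction of the model \texorpdfstring{$X^{++}$}{X++}}

The summand $\cO^{\oplus2}$ of $\cE$ gives two sections $y_0,y_1$ of $F$. Put $D=A+2F=9L-11H$.

\begin{proposition}\label{V5flop}
The scheme $\Sigma=\{y_0=y_1=0\}\subseteq X^+$ is a smooth rational curve. The class $D$ is nef on $X^+$ and defines a birational morphism $\psi\colon X^+\to Y^+$ that contracts exactly $\Sigma$, to a node. There is a model $X^{++}$ on which $D$ is nef and $F$ is the pullback of $\cO_{\bP^1}(1)$.
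\end{proposition}

\begin{proof}
In $\bP(\cE)$, the equations $y_0=y_1=0$ define $\bP(\cO(-1)^{\oplus2})=\bP^4\times\bP^1$, on which $\xi_\cE$ has bidegree $(-1,1)$. The equations of $X^+$ restrict there to $\alpha_u(x,-)=0$. Since $\alpha_u$ has constant rank four, they define the graph of $\kappa$ as a scheme. By \eqref{kappa},
\[
\Sigma\cong\bP^1,\qquad A\cdot\Sigma=2,\qquad F\cdot\Sigma=-1,\qquad D\cdot\Sigma=0.
\]
Any other curve $C\subseteq X^+$ satisfies $A\cdot C\geqslant0$, and also $F\cdot C\geqslant0$ because some $y_i$ is nonzero on it. The two numbers are not both zero, as $A$ and $F$ span $N^1(X^+)$. So $D\cdot C>0$. Moreover $D$ is big, since $A$ is big and $F$ is effective. By the base point free theorem \cite[Theorem 3.3]{KM98}, a nef and big divisor on a Calabi--Yau threefold is semiample. This gives $\psi$. The normal bundle of $\Sigma$ is $\cO_\Sigma(F)^{\oplus2}=\cO(-1)^{\oplus2}$, so $\psi(\Sigma)$ is a node.

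Now $[y_0:y_1]$ is a morphism from $X^+\setminus\Sigma=Y^+\setminus\psi(\Sigma)$ to $\bP^1$. Let $X^{++}$ be the normalized closure of its graph in $Y^+\times\bP^1$. Taking the closure adds at most the curve $\psi(\Sigma)\times\bP^1$, so $X^{++}$ is a model. On it, $D$ is the pullback of an ample $\bQ$-divisor on $Y^+$, and $F$ is the pullback of $\cO_{\bP^1}(1)$.
\end{proof}

\begin{lemma}\label{V5extra}
The singular locus of $Y$ consists of $54$ nodes, and a general fiber of $X^{++}\to\bP^1$ is a K3 surface.
\end{lemma}

\begin{proof}
Let $\cC$ be the cokernel of $(\alpha_0,\alpha_1)\colon\cO(1)^{\oplus2}\to\cG$. It is generated by $H^0(\cG)$. Its restriction to the curve $\kappa(\bP^1)$ has rank three, so the general sections $s_0,s_1$ are everywhere independent in it, and $\phi$ has corank one along this curve. Elsewhere $\cC$ has rank two, and $Y$ is defined by the determinant of the $2\times2$ matrix $(s_0,s_1)\colon\cO^{\oplus2}\to\cC$. By Bertini's theorem the four entries vanish transversally. So the corank two locus of $\phi$ is reduced and consists of nodes of $Y$. With $h$ the hyperplane class,
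\[
c(\cG-\cE^\vee)=\frac{(1+2h)^5}{(1+3h)(1+h)^2}=1+5h+8h^2+2h^3+\cdots,
\]
and the Thom--Porteous formula \cite[Theorem 14.4]{Ful98} gives $c_2^2-c_1c_3=54$ points.

The Koszul resolution of $\cO_{X^+}(F)$ on the $\bP^3$-bundle $\bP(\cE)$ has terms $\wedge^j\cG^\vee\otimes\cO((1-j)\xi_\cE)$, and those with $j=2,3,4$ are acyclic. Hence
\[
\chi(X^+,F)=\chi(\cE)-\chi(T_{\bP^4}(-3))=2-0=2.
\]
A general member $T$ of the pencil spanned by $y_0,y_1$ is smooth, because the base scheme is a smooth curve. By Serre duality, $\chi(\cO_T)=-\chi(X^+,-F)=2$. The corresponding fiber of $X^{++}\to\bP^1$ is smooth and birational to $T$, so it also has $\chi(\cO)=2$. Its components are deformation equivalent surfaces with trivial canonical class. It is therefore a single K3 surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainV5}]
Apply Lemma \ref{chambers} to the models $X^{++},X^+,X,X^-$ and the classes $F,D,A,H,3H-L$. Its hypotheses hold by Propositions \ref{small}, \ref{minus} and \ref{V5flop}. The remaining assertions are contained in \S\ref{sec:V5plus}, Proposition \ref{V5flop} and Lemma \ref{V5extra}.
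\end{proof}

\section{\texorpdfstring{The Grassmannian $\Gr(2,4)$}{The Grassmannian Gr(2,4)}}\label{sec:G24}

\begin{theorem}\label{mainG24}
Let $M=\Gr(2,4)$. Then:
\begin{enumerate}[(i)]
\item $L-H$ defines a small contraction of $X$ onto a quintic $Y\subseteq\bP^4$;
\item on its flop $X^+$, the class $4L-5H$ defines an elliptic fibration over $\bP^2$.
\end{enumerate}
The minimal models of $X$ are $X^+$, $X$ and $X^-$. Their nef cones are those of Figure \ref{figG24}, and they cover $\cMov(X)=\cone{4L-5H,\,4H-L}$.
\end{theorem}

\begin{figure}[htbp]
\centering
\slice{3}{4L-5H,L-H,H,4H-L}{X^+,X,X^-}
\caption{The chambers for $M=\Gr(2,4)$.}\label{figG24}
\end{figure}

\subsection{Construction of the flop}\label{sec:G24flop}

Over $B=\bP^4\setminus\{o\}$, the map $q$ is the $\bP^2$-bundle $\bP(\cG)$, where $\cG=q_*\cO(L)|_B$ and $\xi_\cG=L$. Since $K_P=-3L$, the canonical bundle formula for $\bP(\cG)$ gives $c_1(\cG)=-K_B=5A$. We have
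\[
X\setminus q^{-1}(o)=Z(\phi),\qquad \phi=(s_0,s_1,s_2)\colon\cO_B^{\oplus3}\to\cG.
\]
By Proposition \ref{small}, $X\cap q^{-1}(o)$ has dimension at most one and Lemma \ref{transpose} applies to $\phi$. So $Y=q(X)$ is a quintic with finitely many singular points, hence normal, and $X\to Y$ is a small contraction.

\begin{proposition}\label{G24model}
Let $X^+$ be the normalized closure of $Z(\phi^\vee)\subseteq B\times\bP^2$ in $\bP^4\times\bP^2$. Then $X^+$ is a model of $X$, and the two hyperplane classes pull back to $A$ and $4L-5H$.
\end{proposition}

\begin{proof}
By Lemma \ref{transpose}, $Z(\phi^\vee)$ is normal and agrees with $X$ in codimension one, and the hyperplane class of $\bP^2$ is $5A-L=4L-5H$. We only have to show that the closure adds at most a curve over $o$.

The natural map $W^\vee\otimes\wedge^2V^\vee\to H^0(P,L)=H^0(\cS^\vee(1))\oplus H^0(\cO(1))$ is onto, since the two summands are irreducible representations of $\mathrm{SL}(V)$ by the Borel--Weil theorem. So $s_i$ is given by a general skew form $\omega_i(x)$ on $V$ depending linearly on $x\in W$. It vanishes at $(\Pi,[x])\in P$ exactly when the subspace $\Pi\subseteq V$ is isotropic for $\omega_i(x)$.

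Write $x=v+te$ with $v\in V$, and put $\omega_y=\sum y_i\omega_i$. A point $([x],[y])$ with $v\neq0$ lies in $Z(\phi^\vee)$ if and only if $\sum y_is_i$ vanishes on the whole plane $q^{-1}([x])=\{\Pi\mid v\in\Pi\}$, that is,
\begin{equation}\label{kernel}
\omega_y(x)(v,-)=0.
\end{equation}
Then $\omega_y(x)$ is degenerate. Hence the equation
\begin{equation}\label{pf}
\Pf\omega_y(x)=0
\end{equation}
holds on $Z(\phi^\vee)$, and so on its closure. Over $o$ it defines a conic in $\bP^2$, because the general form $\omega_0(e)$ is nondegenerate.
\end{proof}

\subsection{Birational models}

\begin{lemma}\label{G24extra}
A general fiber of $X^+\to\bP^2$ is an elliptic curve.
\end{lemma}

\begin{proof}
Fix $y$ with $\Pf\omega_y(e)\neq0$. The fiber over $[y]$ lies in $Z(\phi^\vee)$, and it is the subset of $\bP^4$ defined by \eqref{kernel} and \eqref{pf}. Identify $\wedge^2V^\vee$ with $\wedge^2V$ by a volume form. The equations become $\omega_y(x)\wedge v=0$ and $\omega_y(x)\wedge\omega_y(x)=0$. Together they say that
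\[
\eta(x)\wedge\eta(x)=0,\qquad\text{where }\eta(x)=\omega_y(x)+v\wedge e\in\wedge^2W.
\]
The map $\eta$ is linear and injective, so the fiber is a section of the sixfold $\Gr(2,5)$ by five hyperplanes. It is nonempty and connected by Sommese's theorem. For general $y$ it is a smooth curve with trivial canonical class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainG24}]
By Propositions \ref{small}, \ref{minus} and \ref{G24model}, Lemma \ref{chambers} applies to the models $X^+,X,X^-$ and the classes $4L-5H,A,H,4H-L$. The remaining assertions are contained in \S\ref{sec:G24flop} and Lemma \ref{G24extra}.
\end{proof}

By Theorem \ref{class} there are no further cases, so Theorem \ref{main} is proved.

\end{document}
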